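\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pole}{{\bot\!\!\!\bot}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\indi}{^{\mathrm{int}}}
\newcommand{\fo}{\mathrel{\Vdash^{f}}}
\newcommand{\re}{\mathrel{\dashv}}
\newcommand{\mon}{\mathsf{mon}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\pei}{\mathsf{pei}}
\newcommand{\AU}{\mathrm{AU}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\cqfd}{\hspace*{\fill}\textsc{q.e.d.}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Four combinators and a selective ultrafilter on $\NN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
We give a short proof of the main theorem of Krivine [5]: from a proof of $F$ in second order
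arithmetic, using dependent choice and a \emph{selective ultrafilter} on $\NN$,\footnote{That is, a
non-principal ultrafilter which, for each partition of $\NN$, contains either one of the pieces or a
set meeting each piece at most once.} one obtains a program which realizes $F$ in ordinary classical
realizability.

The theorem is proved in its \emph{modular} form (Theorem~\ref{main}). The program is assembled from
a fixed term for the ultrafilter axiom, a translation of the untyped $\lambda$-term of the proof, and
a wrapper which depends only on $F$ and on the instances of dependent choice used. The derivation
itself is never consulted. The read and write instructions of [5] are not needed, and we do not
pursue the interpretation of forcing as memory management.

In [5], and in its reworking [6], the theorem comes from a second realizability structure, whose
terms and stacks carry forcing conditions. Conditions have a product, each law of this product is
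implemented by a program, and the properties of the generic ideal are checked by running processes.
Further translations, defined by induction on formulas, connect the two structures. Miquel [8] showed
that the general forcing translation can be carried out inside higher order arithmetic, with no new
instruction; he keeps the product and its combinators. Full choice is treated in [7], in particular
models with a parallel instruction.

Ultrafilters can also be eliminated by conservativity arguments: see Towsner [10], Montalb\'an and
Shore [9] and, for full comprehension with dependent choice, Enayat [1]. These arguments treat each
instance of comprehension separately, whereas comprehension leaves no trace in the $\lambda$-term.
So they do not give the modular statement, whose importance is stressed in [6,7].

Here the modular statement is obtained at about the cost of a conservativity argument. Forcing is
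defined from the order on conditions alone, in such a way that the quantifier rules leave realizers
unchanged. The other rules need only four facts about two propositional variables, and \emph{any}
four realizers of these facts define the translation of programs. The rest is ordinary reasoning
about infinite sets of integers, from which the usual adequacy lemma extracts the required terms.
There is a single realizability structure, no product of conditions and no genericity theorem. One
transfer theorem serves both to force the ultrafilter axiom and to recover $F$.

Several ingredients are borrowed. The first section is due to Krivine [4,5], and is included with
proofs. The choice of conditions, the names $X^+$ and the idea of translating untyped terms come from
[5]; staying inside higher order logic follows [8]. Forcing is derived from refutation as in Ilik,
Lee and Herbelin [2]. Passing a proof of $q\le p$ to each abstraction is usual in Kripke and presheaf
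translations, for instance [3]. Lemma~\ref{names} is the classical argument that a $\sigma$-closed
forcing adds no real.

\section*{Programs and their semantics}

\subsection*{Realizability}
\emph{Terms} are $\lambda$-terms with constants $\cc$, $\sigma$ and $\kk_\pi$, one for each stack
$\pi$. A \emph{stack} is a finite list of closed terms, ended by a stack constant. Other instructions
may be present. A \emph{quasi-proof} is a term with no constants except $\cc$ and $\sigma$. Fix a
recursive bijection $j\mapsto\pi_j$ from $\NN$ onto the set $\Pi$ of stacks, and let $\underline{j}$
be the Church successor applied $j$ times to the Church zero. Processes run as follows:
\[
\begin{gathered}
\xi\eta\star\pi\succ\xi\star\eta\cdot\pi,\qquad
\lambda x\,t\star\xi\cdot\pi\succ t[\xi/x]\star\pi,\qquad
\sigma\star\xi\cdot\pi_j\succ\xi\star\underline{j}\cdot\pi_j,\\
\cc\star\xi\cdot\pi\succ\xi\star\kk_\pi\cdot\pi,\qquad
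\kk_\pi\star\xi\cdot\pi'\succ\xi\star\pi.
\end{gathered}
\]
A \emph{pole} is a set $\pole$ of processes which contains every process reducing to one of its
elements.

Individual terms $\tau$ are built with symbols for arbitrary functions $\NN^k\to\NN$; $s$ is the
successor. \emph{Second order formulas} are built from atoms $X(\vec\tau)$ with $\to$, $\forall x$
and $\forall X$. We write $A,B\to C$ for $A\to(B\to C)$, and put
\[
\begin{gathered}
\bot\equiv\forall X\,X,\qquad \neg A\equiv A\to\bot,\qquad
A\land B\equiv\neg(A,B\to\bot),\qquad \exists v\,A\equiv\neg\forall v\,\neg A,\\
x=y\equiv\forall X(Xx\to Xy),\qquad
\Int(x)\equiv\forall X(\forall y(Xy\to Xsy),X0\to Xx),\\
\forall x\indi A\equiv\forall x(\Int(x)\to A).
\end{gathered}
\]
A formula is \emph{restricted} if it is built from formulas $X(\vec\tau)$ and $\Int(\tau)$ with
$\to$, $\forall X$ and $\forall x\indi$.

We also need third order variables $X^+$, called \emph{names}, one for each predicate variable $X$.
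They may be quantified. They occur in atoms $X^+(\vec\tau,r)$, where $r$ is a unary predicate, given
by a variable or by an abstract $\{x\mid A\}$.

The typing rules are the following, where $v$ is a variable of any kind.
\begin{enumerate}\itemsep0pt
\item $\Gamma\vdash x:A$ if $x:A$ is in $\Gamma$.
\item If $\Gamma\vdash t:A\to B$ and $\Gamma\vdash u:A$, then $\Gamma\vdash tu:B$.
\item If $\Gamma,x:A\vdash t:B$, then $\Gamma\vdash\lambda x\,t:A\to B$.
\item $\Gamma\vdash\cc:((A\to B)\to A)\to A$.
\item If $\Gamma\vdash t:A$ and $v$ is not free in $\Gamma$, then $\Gamma\vdash t:\forall v\,A$.
\item If $\Gamma\vdash t:\forall v\,A$, then $\Gamma\vdash t:A'$, where $A'$ is $A$ with any
individual term or any formula, as appropriate, substituted for $v$.
\item $\Gamma\vdash\lambda x\,x:\tau=\tau'$ if this equation holds identically in $\NN$.
\end{enumerate}

Let $P=\mathcal{P}(\Pi)^{\NN}$. Individual variables take their values in $\NN$. For $X$ of arity
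$k$, the values of $X$ are the maps $\NN^k\to\mathcal{P}(\Pi)$, and those of $X^+$ are the maps
$\NN^k\times P\to\mathcal{P}(\Pi)$. Given a pole and values for the variables, each formula has a
value $\|A\|\subseteq\Pi$, and $\xi\Vdash A$ means that $\xi\star\pi\in\pole$ for all
$\pi\in\|A\|$. Atoms are evaluated by applying the given maps, an abstract $\{x\mid A\}$ denotes
$n\mapsto\|A[n/x]\|$, and
\[
\|A\to B\|=\{\xi\cdot\pi;\ \xi\Vdash A,\ \pi\in\|B\|\},\qquad
\|\forall v\,A\|=\bigcup_{\text{values of }v}\|A\|.
\]

\begin{lemma}[Adequacy]\label{adequacy}
If $x_1:A_1,\dots,x_k:A_k\vdash t:A$ and $\xi_i\Vdash A_i$ for each $i$, then
$t[\vec\xi/\vec x]\Vdash A$.
\end{lemma}
By induction on the derivation. Rule 1 is trivial. Rules 2 and 3 follow from the execution of
applications and abstractions. Rule 4 holds because $\kk_\pi\Vdash A\to B$ whenever $\pi\in\|A\|$.
Rules 5 and 6 hold because $\|\forall v\,A\|$ is a union, and whatever is substituted for $v$ denotes
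one of its values. For rule 7, note that $\|\tau=\tau'\|=\|\tau=\tau\|$.\cqfd

Call a formula \emph{realized} if one closed quasi-proof realizes it for every pole and all values of
its free variables. Let $\TT$ be the set of realized formulas. By Lemma~\ref{adequacy}, $\TT$ is
closed under classical deduction, and realizers can be computed from deductions. It contains the true
equations, and also $\neg(s0=0)$, which is realized by $\lambda x\,xx$. Induction over $\Int$ holds
for every formula, by rule 6. So the usual arguments of second order arithmetic are available in
$\TT$.

When reasoning in $\TT$, an \emph{integer} is an individual satisfying $\Int$. The words ``finite''
and ``infinite'', and inclusions between predicates, refer only to their integer elements.

\subsection*{Dependent choice}
Write $Z_n$ for $\{x\mid Z(n,x)\}$. A formula $R(n,X,Y)$, possibly with other free variables of any
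kind, is \emph{extensional} if $\TT$ proves that, for integer $n$, it depends on the unary predicates
$X,Y$ only through their integer elements.

\begin{lemma}\label{dc}
If $R$ is extensional, the following formula is realized:
\[
\forall n\indi\forall X\exists Y\,R(n,X,Y)\to\exists Z\,\forall n\indi R(n,Z_n,Z_{n+1}).
\]
\end{lemma}
Fix a pole and values for the parameters, and put $\langle n,c,j\rangle=2^n3^c5^j>c$. Choose
$W_d\in P$ by recursion on $d$. If $d=\langle n,c,j\rangle$ and some $Y\in P$ satisfies
$\pi_j\in\|\neg R(n,W_c,Y)\|$, let $W_d$ be such a $Y$; otherwise $W_d$ is arbitrary. Then $\sigma$
realizes
\[
H(W)\equiv\forall n\forall c\,\bigl(\forall j\indi\neg R(n,W_c,W_{\langle n,c,j\rangle})
\to\forall Y\neg R(n,W_c,Y)\bigr).
\]
Indeed, let $\xi$ realize the premise and let $\pi_j$ be in the value of the conclusion. Then
$\pi_j\in\|\neg R(n,W_c,W_{\langle n,c,j\rangle})\|$, and $\underline{j}\Vdash\Int(j)$ by
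Lemma~\ref{adequacy}; so $\xi\star\underline{j}\cdot\pi_j\in\pole$. It follows that
$\exists W\,H(W)$ is realized, by $\lambda x\,x\sigma$.

Now reason in $\TT$. Assume $\forall n\indi\forall X\exists Y\,R$ and take $W$ such that $H(W)$. Put
$c_0=0$ and $c_{n+1}=\langle n,c_n,j\rangle$, where $j$ is the least integer such that
$R(n,W_{c_n},W_{\langle n,c_n,j\rangle})$. Let $Z(n,x)$ be $W(c_n,x)$.\cqfd

\section*{Forcing}

\subsection*{Definition of forcing}
\emph{$J$-formulas} are built like second order formulas, with one more construction $Jx.A$, which
binds $x$. It is read ``the set of integers $x$ such that $A$ belongs to the ideal''. We write $J(X)$
for $Jx.Xx$. Proofs with an ultrafilter are derivations made of $J$-formulas, by rules 1--7. In
particular, comprehension (rule 6) and induction apply to formulas containing $J$.

Reserve unary predicate variables $p,q,r,\dots$, which do not occur in $J$-formulas. Let $q\le p$ be
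the formula ``$q$ is infinite and $q\setminus p$ is finite''. A \emph{condition} is an infinite $p$.
In $\TT$, the relation $\le$ is transitive, and $p\le p$ holds exactly when $p$ is a condition.

To each $J$-formula $A$ we associate three formulas without $J$: an auxiliary formula $A^+(r)$, and
\begin{align*}
p\fo A&\;\equiv\;\forall q\forall r\,(q\le p,\ q\le r\to A^+(r))&&\text{($p$ \emph{forces} $A$)},\\
p\re A&\;\equiv\;\exists r\,(p\le r\land\neg A^+(r))&&\text{($p$ \emph{refutes} $A$)}.
\end{align*}
The formula $A^+(r)$ is defined by induction:
\begin{align*}
(X\vec\tau)^+(r)&\equiv X^+(\vec\tau,r),&
(A\to B)^+(r)&\equiv\neg(r\fo A\land r\re B),\\
(\forall x\,A)^+(r)&\equiv\forall x\,A^+(r),&
(Jx.A)^+(r)&\equiv\neg\forall x\indi(rx\to r\fo A),\\
(\forall X\,A)^+(r)&\equiv\forall X^+A^+(r).
\end{align*}
Thus $p\fo A$ and $p\re A$ contain the name $X^+$ in place of each variable $X$ of $A$. For an
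individual variable $v$, we let $v^+$ be $v$.

\begin{lemma}\label{basic}
The following are provable in $\TT$.\\
i) $p$ forces $A$ if and only if no $q\le p$ refutes $A$.\\
ii) If $p$ forces (refutes) $A$, so does every $q\le p$.\\
iii) If $p$ refutes $A$, then $p$ is a condition and does not force $A$.\\
iv) $p$ refutes $A\to B$ if and only if it forces $A$ and refutes $B$.\\
v) $p$ forces (refutes) $\forall v\,A$ if and only if it forces $A$ for every $v^+$ (refutes $A$ for
some $v^+$).
\end{lemma}
Items (i) and (v) restate the definitions, and (ii) is the transitivity of $\le$. If $p\le r$ then
$p\le p$, which gives (iii). In (iv), use (ii) from left to right, and take $r=p$ from right to
left.\cqfd

This lemma will mostly be used without mention.

\subsection*{Translation of programs}
\begin{lemma}\label{four}
There are four closed quasi-proofs such that, for all $J$-formulas $A,B$, every pole and all values
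of the variables:
\begin{align*}
\mon&\ \Vdash\ q\le p,\ (p\fo A)\to(q\fo A),\\
\app&\ \Vdash\ (p\fo A\to B),\ (p\fo A)\to(p\fo B),\\
\lam&\ \Vdash\ \forall q\,\bigl(q\le p,\ (q\fo A)\to(q\fo B)\bigr)\to(p\fo A\to B),\\
\pei&\ \Vdash\ \bigl(p\fo((A\to B)\to A)\to A\bigr).
\end{align*}
\end{lemma}
It is enough to treat two propositional variables $X,Y$ in place of $A,B$. Indeed, the maps
$r\mapsto\|A^+(r)\|$ and $r\mapsto\|B^+(r)\|$ are among the values of $X^+$ and $Y^+$. So we have
four fixed formulas to prove in $\TT$.

The first is Lemma~\ref{basic}(ii). For the second, if $p$ forces $X$ and $q\le p$ refutes $Y$, then
$q$ refutes $X\to Y$. Under the premise of the third, a $q\le p$ refuting $X\to Y$ would both force
and refute $Y$. For the fourth, suppose that $q$ forces $(X\to Y)\to X$ and refutes $X$. No
$q'\le q$ forces $X$, so $q$ forces $X\to Y$ by the third formula. Then $q$ forces $X$ by the second,
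a contradiction.\cqfd

For a term $t$ whose only constant is $\cc$, define a quasi-proof $t^*$ with the same free variables:
\[
\begin{gathered}
x^*=x,\qquad\cc^*=\pei,\qquad(tu)^*=\app\,t^*u^*,\\
(\lambda x\,t)^*=\lam\,\bigl(\lambda e\lambda x\;t^*[\mon\,e\,y_1/y_1,\dots,\mon\,e\,y_l/y_l]\bigr).
\end{gathered}
\]
Here $y_1,\dots,y_l$ are the free variables of $\lambda x\,t$, and $e$ is a new variable.

\begin{theorem}\label{translation}
Let $x_1:A_1,\dots,x_k:A_k\vdash t:A$ be derived with $J$-formulas. For every pole, all values of the
variables and every $p\in P$: if $\xi_i\Vdash(p\fo A_i)$ for each $i$, then
$t^*[\vec\xi/\vec x]\Vdash(p\fo A)$.
\end{theorem}
By induction on the derivation. Rule 1 is trivial, and rules 2 and 4 are given by $\app$ and $\pei$.

For rule 3, let $t=\lambda x\,u$ and $A\equiv B\to C$. Take $q\in P$, $\varepsilon\Vdash q\le p$ and
$\xi\Vdash(q\fo B)$. Then $\mon\,\varepsilon\,\xi_i\Vdash(q\fo A_i)$, so the induction hypothesis at
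$q$ gives
\[
u^*[\xi/x,\ \mon\,\varepsilon\,\xi_1/x_1,\dots,\mon\,\varepsilon\,\xi_k/x_k]\Vdash(q\fo C).
\]
Hence the argument of $\lam$ in $t^*[\vec\xi/\vec x]$ realizes
$\forall q(q\le p,(q\fo B)\to(q\fo C))$, as required.

For the quantifiers, the definition of $\fo$ gives an equality of sets of stacks:
\[
\|p\fo\forall v\,B\|=\bigcup_{\text{values of }v^+}\|p\fo B\|.
\]
This settles rule 5, and rule 6 for individuals. Substituting a $J$-formula $C(\vec y)$ for $X$ in
$B$ amounts to substituting $C^+$ for $X^+$ in $B^+$, as each clause of the definition shows. So
$\|p\fo B[C/X]\|$ is the member of the union in which $X^+$ has the value
$(\vec n,r)\mapsto\|C(\vec n)^+(r)\|$. This settles rule 6 for predicates.

Finally, in rule 7 we have $\|p\fo\tau=\tau'\|=\|p\fo\tau=\tau\|$, and $\lambda x\,x:\tau=\tau$ is
derived by rules already treated.\cqfd

\subsection*{Preservation of the reals}
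Let $A$ be a second order formula. In $\TT$, we say that a condition $p$ is \emph{right about} $A$
if, for all integer values of the free individual variables of $A$,
\[
(A\to p\fo A)\ \land\ (\neg A\to p\re A).
\]
This property relates the free predicates $X$ of $A$ to their names $X^+$. It passes from $p$ to
every $q\le p$.

The \emph{constant name} of a predicate $X$ is given by $X^+(\vec y,r)\equiv X(\vec y)$. With this
name, and for arbitrary individuals $\vec y$, each condition forces $X(\vec y)$ if it is true and
refutes it if it is false. So each condition is right about all atoms $X(\vec\tau)$. The next lemma
goes from names to predicates.

\begin{lemma}\label{names}
Fix atoms $X(\vec\tau_1),\dots,X(\vec\tau_l)$. Then $\TT$ proves: for every condition $p$ and every
$X^+$, there are $q\le p$ and $X$ such that $q$ is right about these atoms.
\end{lemma}
Code by integers $n$ the tuples of integer values of the variables in the atoms. Say that $q$
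\emph{decides} $n$ if, at the values coded by $n$, it forces or refutes each atom. By $l$ uses of
Lemma~\ref{basic}(i), below each condition there is one which decides $n$. Therefore Lemma~\ref{dc}
applies to
\[
R(n,q,q')\;\equiv\;q'\le p\ \land\ (q\le p\to q'\le q)\ \land\ q'\text{ decides }n.
\]
This formula is extensional, since $q$ and $q'$ occur in it only as arguments of $\le$. We obtain
conditions $p\ge q_1\ge q_2\ge\cdots$ such that $q_{n+1}$ decides $n$.

Each set $q_1\cap\dots\cap q_n$ is infinite. Let $a_n$ be its least element greater than
$a_1,\dots,a_{n-1}$, and put $q=\{a_1,a_2,\dots\}$. Then $q\le q_n$ for all $n\ge1$, so $q\le p$ and
$q$ decides every integer. Take for $X$ the predicate $\{\vec y\mid q\fo X(\vec y)\}$, whose
definition involves only $q$ and $X^+$.\cqfd

\begin{theorem}[Transfer]\label{transfer}
For each restricted formula $A$, $\TT$ proves: if a condition $p$ is right about all atoms
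$X(\vec\tau)$ of $A$ in which $X$ is free, then $p$ is right about $A$.
\end{theorem}
We first show that, for any individual $x$, a condition $q$ refutes $\Int(x)$ if and only if $x$ is
not an integer. By Lemma~\ref{basic}, $q$ refutes $\Int(x)$ exactly when, for some $X^+$, it forces
$\forall y(Xy\to Xsy)$ and $X0$, and refutes $Xx$. In that case $\{y\mid q\fo Xy\}$ contains $0$, is
closed under $s$ and omits $x$; so $x$ is not an integer. Conversely, if $x$ is not an integer, the
constant name of $\Int$ is such an $X^+$. It follows that a condition forces $\Int(x)$ if and only if
$x$ is an integer.

Now proceed by induction on $A$. The cases $X(\vec\tau)$ and $\Int(\tau)$ are settled. In the others,
fix integer values for the free individual variables.

$\bullet$ $A\equiv B\to C$. If $A$ is false, $p$ forces $B$ and refutes $C$, so it refutes $A$. If
$A$ is true, $p$ refutes $B$ or forces $C$, so no $q\le p$ refutes $A$.

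$\bullet$ $A\equiv\forall x\indi B$. By the first paragraph, a condition refutes $A$ if and only if
it refutes $B$ for some integer $x$. If $A$ is false, $p$ does so. If $A$ is true, $p$ forces $B$ for
every integer $x$, so no $q\le p$ does so.

$\bullet$ $A\equiv\forall X\,B$. If $A$ is false, take $X$ for which $B$ is false, with its constant
name. By the induction hypothesis $p$ refutes $B$, hence $A$. If $A$ is true, suppose that some
$q\le p$ refutes $B$ for some $X^+$. Lemma~\ref{names} gives $q'\le q$ and $X$ such that $q'$ is
right about the atoms $X(\vec\tau)$ of $B$. As $B$ is true for this $X$, the induction hypothesis
shows that $q'$ forces $B$. But $q'$ refutes $B$, a contradiction.\cqfd

In particular, every condition refutes $\bot$.

\section*{A selective ultrafilter on $\NN$}

\subsection*{The ultrafilter}
Let $\mathrm{Eq}(E)$ say that $E$ is an equivalence relation on the integers. Let $S(X,E)$ say that
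$X$ is contained in one class of $E$, or meets each class at most once. The axiom $\AU$ is the
conjunction of
\begin{align*}
U_1&\equiv\forall X\forall Y\forall Z\,\bigl(X\subseteq Y\cup Z,\ J(Y),\ J(Z)\to J(X)\bigr),\\
U_2&\equiv\forall X\forall Y\,\bigl(X\cap Y\text{ is finite},\ \neg J(X)\to J(Y)\bigr),\\
U_3&\equiv\forall E\,\bigl(\mathrm{Eq}(E),\ \forall X(S(X,E)\to J(X))\to\bot\bigr).
\end{align*}
The first premise of each $U_i$, and $S(X,E)$, are written as restricted formulas.

These axioms say that the sets outside $J$ form a selective ultrafilter. By $U_1$, $J$ is closed
under subsets and binary unions. By $U_3$, some set is outside $J$, hence so is $\NN$. Taking $X=\NN$
in $U_2$ shows that $J$ contains the finite sets; taking $Y=\NN\setminus X$ shows that $J$ is maximal.
Finally, if all classes of $E$ are in $J$, the set outside $J$ given by $U_3$ meets each class at
most once.

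\begin{lemma}\label{ideal}
$\TT$ proves: if the condition $q$ is right about $Xx$, then $q$ refutes $J(X)$ if and only if
$q\le X$, and $q$ forces $J(X)$ if and only if $q\cap X$ is finite.
\end{lemma}
By definition, $q$ refutes $J(X)$ when $q\le r$ for some $r$ which forces $Xn$ for all integers
$n\in r$. Then $q$ also forces these $Xn$, so they are true; thus $r\subseteq X$ and $q\le X$.
Conversely, if $q\le X$, then $r=q\cap X$ satisfies $q\le r\le q$, and it forces $Xn$ for $n\in r$
because $q$ does. Applying this to all $q'\le q$, we see that $q$ forces $J(X)$ exactly when no
$q'\le q$ satisfies $q'\le X$, that is, when $q\cap X$ is finite.\cqfd

\begin{theorem}\label{axiom}
There is a closed quasi-proof $\theta$ such that $\theta\Vdash(p\fo\AU)$ for every pole and every
$p\in P$.
\end{theorem}
By Theorem~\ref{translation}, applied to a derivation of $\AU$ from $U_1,U_2,U_3$, it is enough to
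prove in $\TT$ that no condition refutes any $U_i$.

Suppose that $q$ refutes $U_i$. Then, for some names of the outer variables, $q$ forces the premises
and refutes the conclusion. By Lemma~\ref{names}, we may decrease $q$ and choose predicates for these
variables so that $q$ is right about all their atoms in $U_i$. The first premise is then true, by
Theorem~\ref{transfer}. We now use Lemma~\ref{ideal}.

$\bullet$ For $U_1$, the sets $q\cap Y$ and $q\cap Z$ are finite, while
$q\le X\subseteq Y\cup Z$. This is impossible.

$\bullet$ For $U_2$, we have $q\le Y$, so $q\cap X$ is finite and $q$ forces $J(X)$. As it forces
$\neg J(X)$, it forces $\bot$, which is impossible.

$\bullet$ For $U_3$, if $q$ has an infinite intersection with some class of $E$, let $X$ be this
intersection. Otherwise $q$ meets infinitely many classes; let $X$ consist of the least element of
$q$ in each of them. In both cases $X$ is an infinite subset of $q$, and $S(X,E)$ holds. Give $X$ its
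constant name. By Theorem~\ref{transfer}, $q$ forces $S(X,E)$, hence $J(X)$ by the second premise. So
$q\cap X=X$ is finite, a contradiction.\cqfd

\subsection*{From proofs to programs}
\begin{theorem}\label{main}
From each closed restricted formula $G$ one can compute a closed quasi-proof $w_G$ such that, whenever
$x:\AU\vdash u:G$ is derived with $J$-formulas,
\[
w_G\,(u^*[\theta/x])\Vdash G\quad\text{for every pole.}
\]
In particular, let $x:\AU,\ y:\DC\vdash t:F$, where $F$ and $\DC$ are closed and restricted, and
$\DC$ is a conjunction of instances of dependent choice, realized by the quasi-proof $\eta$. Then,
for every pole,
\[
w_{\DC\to F}\,\bigl((\lambda y\,t)^*[\theta/x]\bigr)\,\eta\ \Vdash\ F.
\]
\end{theorem}
By Theorem~\ref{transfer}, $\TT$ proves that if $G$ is false, then the condition $\NN$ refutes $G$.
So $\TT$ proves $\forall p\,(p\fo G)\to G$. This proof is built by recursion on $G$; let $w_G$ be the
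realizer it gives. By Theorems~\ref{axiom} and~\ref{translation}, the term $u^*[\theta/x]$ realizes
$p\fo G$ for every $p\in P$, that is, it realizes $\forall p\,(p\fo G)$. This proves the first
assertion. For the second, take $G\equiv\DC\to F$ and $u=\lambda y\,t$.\cqfd

{\small\textbf{Remarks.}

i) The term $\eta$ is provided by Lemma~\ref{dc}. As in [5], $\DC\to F$ is a restricted formula, and
so does not contain $J$. Any other realized closed restricted hypothesis, such as $\neg(s0=0)$ or
$\forall x\indi\,\Int(fx)$, is handled in the same way as $\DC$.

ii) The wording of the ultrafilter axiom does not matter. Let $\AU'$ be derivable from $\AU$ and
$\neg(s0=0)$, as is the list of properties of the ideal in [5]. By Theorem~\ref{transfer}, the formula
$p\fo\neg(s0=0)$ is realized. Theorem~\ref{translation} then turns the derivation into a fixed term
$\theta'$ for $\AU'$, and Theorem~\ref{main} holds with $\AU'$ and $\theta'$.

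iii) If one wants a primitive atom $\tau\ne\tau'$, as in [5], put
$(\tau\ne\tau')^+(r)\equiv\tau\ne\tau'$. Every condition is right about it, and nothing else
changes.\par}

\section*{References}
[1] A. Enayat. \emph{Finite NFU and Arithmetic.} arXiv:2612.25495 (2026).

[2] D. Ilik, G. Lee, H. Herbelin. \emph{Kripke models for classical logic.}
Ann. Pure Appl. Logic 161 (2010). arXiv:0904.0071.

[3] G. Jaber, N. Tabareau, M. Sozeau. \emph{Extending type theory with forcing.} LICS 2012.

[4] J.-L. Krivine. \emph{Dependent choice, `quote' and the clock.}
Theoret. Comput. Sci. 308 (2003), p. 259--276.

[5] J.-L. Krivine. \emph{Structures de r\'ealisabilit\'e, RAM et ultrafiltre sur $\NN$.}
arXiv:0809.2394 (2008).

[6] J.-L. Krivine. \emph{Realizability algebras: a program to well order $\mathbb{R}$.}
Log. Methods Comput. Sci. 7 (3:02) (2011), p. 1--47.

[7] J.-L. Krivine. \emph{A program for the full axiom of choice.}
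Log. Methods Comput. Sci. 17 (3:21) (2021).

[8] A. Miquel. \emph{Forcing as a program transformation.} LICS 2011.

[9] A. Montalb\'an, R. A. Shore. \emph{Conservativity of ultrafilters over subsystems of second order
arithmetic.} J. Symb. Log. 83 (2018).

[10] H. Towsner. \emph{Ultrafilters in reverse mathematics.}
J. Math. Log. 14 (2014). arXiv:1109.3902.

\end{document}
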